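\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite,hyperref}
\numberwithin{equation}{section}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\AdS}{\mathrm{AdS}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\red}{/\!/}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\begin{center}
\vspace*{2cm}
{\Large\bf Classification of $\AdS_5$ moduli spaces\\[2mm] in $\cN=2$ supergravity}
\vskip 2cm
{\bf ABSTRACT}
\end{center}
\noindent
We determine which spaces occur as moduli spaces of maximally supersymmetric $\AdS_5$ vacua in five-dimensional gauged $\cN=2$ supergravity with arbitrary vector, tensor and hypermultiplets. To all orders in the deformation, they are exactly the K\"ahler quotients of real-analytic K\"ahler manifolds with an equivariant prequantum bundle. We prove that compact moduli spaces are projective varieties. A compact K\"ahler manifold occurs, with constant unbroken gauge group, if and only if its metric is real-analytic and its K\"ahler class lies in the real N\'eron--Severi space. Moreover, every projective manifold occurs in a supergravity whose scalar field space is geodesically complete.
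\vfill
\end{titlepage}

\tableofcontents

\section{Introduction}

Supersymmetric $\AdS_5$ vacua of five-dimensional $\cN=2$ supergravity often come in continuous families. Holographically \cite{Maldacena}, the moduli space $\cM$ of such a family corresponds to the conformal manifold of a four-dimensional $\cN=1$ superconformal field theory (SCFT).\footnote{In this paper a vacuum is an $\AdS_5$ background with eight supercharges. A moduli space is a connected component of the set of vacua modulo the gauge group.} One can ask what supergravity alone implies for $\cM$, whether or not the theory descends from higher dimensions.

For Abelian gaugings, Tachikawa showed that the zero set of the R-symmetry Killing vector is K\"ahler \cite{Tachikawa}. Louis and Muranaka included tensor multiplets and non-Abelian gauge groups \cite{LM}. From the linearized vacuum conditions they concluded that $\cM$ is a K\"ahler submanifold of the hypermultiplet field space. They also gave the bound $\dim_\bbR\cM\le 2n_H-2n_G$, for $n_H$ hypermultiplets and $n_G$ Goldstone bosons. Examples were computed in \cite{LM2}, and other supergravities were treated in \cite{deAlwis,LRL}.

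More is known in field theory. Conformal manifolds are K\"ahler \cite{Asnin}, they have been argued to be Hodge \cite{NP}, and they can be compact \cite{BN}. Near a given SCFT they are the quotient of the marginal couplings by the complexified flavor group \cite{Kol,GKSTW}. This local quotient was also derived in ten- and eleven-dimensional supergravity \cite{AGGPW}. All these results are necessary conditions or examples. To our knowledge, it has not been determined which spaces actually occur.

Here we answer this question for classical two-derivative supergravity. The answer is phrased in terms of the following \emph{quotient data}:
\begin{itemize}
\item a connected K\"ahler manifold $Y$ with real-analytic K\"ahler form $\omega$;
\item a principal $U(1)$-bundle $P\to Y$ with a connection $\theta$ such that $d\theta=\omega$;
\item a group $Z=K\times\bbR^d$, with $K$ compact and connected, acting properly on $Y$ by holomorphic isometries and on $P$ by automorphisms that preserve $\theta$;
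\item a $Z$-invariant element $\sigma\in\z^*$, where $\z$ is the Lie algebra of $Z$.
\end{itemize}
Evaluating $\theta$ on the generators of $Z$ gives a moment map $\Phi:Y\to\z^*$. The quotient $Y\red_\sigma Z:=\Phi^{-1}(\sigma)/Z$ is a normal K\"ahler space \cite{HS}.

We call a moduli space \emph{regular} if the unbroken gauge groups of all its vacua are conjugate. It is then a K\"ahler manifold. We write $\NS(M)_\bbR$ for the real span of the first Chern classes of holomorphic line bundles on $M$. Under the standing assumptions of section~\ref{sec:sugra} we prove three statements.
\begin{enumerate}
\item[(A)] The moduli spaces, with their complex structure and metric, are exactly the connected components of the quotients $Y\red_\sigma Z$.
\item[(B)] Every compact moduli space is a projective variety. A compact connected K\"ahler manifold $(M,\omega_M)$ is a regular moduli space if and only if $\omega_M$ is real-analytic and $[\omega_M]\in\NS(M)_\bbR$.
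\item[(C)] Every manifold allowed by (B) occurs, after a constant rescaling of its metric, in a theory with a complete scalar field space. So does every geometric invariant theory (GIT) quotient of a projective manifold by a connected reductive group.
\end{enumerate}
Thus a compact complex manifold is a regular moduli space precisely when it is projective, and requiring completeness does not shorten this list. Along the way we recover the local quotient of \cite{Kol,GKSTW} for an arbitrary five-dimensional gauging. We also find that the dimension bound of \cite{LM} must be corrected when broken generators carry R-charge.

Our field spaces are built from the Feix--Kaledin metric \cite{Feix,Kaledin} and the hyperk\"ahler/quaternionic K\"ahler correspondence \cite{Haydys,Hitchin,ACDM}. The existence of a quaternionic K\"ahler metric \emph{near} a prescribed K\"ahler fixed locus, and its relation to these two constructions, is due to Bor\'owka \cite{Borowka}. Complete four-dimensional examples containing compact curves appear in \cite{CS}. What we add on this side is a gauging that cuts out any prescribed quotient, and completeness over every compact $Y$.

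Section~\ref{sec:sugra} collects the supergravity data. Section~\ref{sec:vacua} shows that the R-symmetry cannot vary along a family of vacua, and section~\ref{sec:moduli} derives the quotient structure of $\cM$. Section~\ref{sec:converse} constructs a theory for any quotient data, and section~\ref{sec:compact} treats compact moduli spaces.

\section{The gauged $\cN=2$ theory}\label{sec:sugra}

We use the theory of \cite{Bergshoeff}, as reviewed in \cite{LM}, and write it without indices. It has $n_V$ vector multiplets, $n_T$ tensor multiplets and $n_H\ge1$ hypermultiplets. The scalars take values in $\cT=\cT_{VT}\times\cT_H$.

The first factor is defined by a symmetric trilinear form $C$ on $W=\bbR^{n_V+n_T+1}$. It is a connected open part of the hypersurface $C(h,h,h)=1$ on which
\begin{equation}\label{adef}
a_h(u,v)=-2C(h,u,v)+3h^\flat(u)h^\flat(v)\ ,\qquad h^\flat:=C(h,h,\cdot)\ ,
\end{equation}
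is positive definite. Its metric is a constant multiple of the restriction of $a$.

The gauge group $G$, with Lie algebra $\g$, acts linearly on $W$. It preserves $C$, $\cT_{VT}$ and the subspace $W_T$ of tensor directions. The quotient $W/W_T$ is the adjoint representation, so the projection $\pi:W\to\g$ satisfies
\begin{equation}
\pi(X\cdot w)=[X,\pi w]\ ,\qquad X\in\g\ ,\quad w\in W\ .
\end{equation}
We do not assume that $W_T$ has an invariant complement.

The second factor $(\cT_H,g_H,Q)$ is quaternionic K\"ahler with scalar curvature $-4n_H(n_H+2)$. Let $J_1,J_2,J_3=J_1J_2$ be a local frame of $Q$, which we declare orthonormal, and let $\omega_n=g_H(J_n\cdot,\cdot)$. The component of the Riemann tensor along $Q$ is
\begin{equation}\label{curv}
R(u,v)_Q=\tfrac12\sum_n\omega_n(u,v)J_n\ .
\end{equation}
The metric is Einstein, so both it and its Killing vectors are real-analytic.

The group $G$ acts on $\cT_H$ through Killing vectors with $[k_X,k_{X'}]=-k_{[X,X']}$. The endomorphism $\nabla k_X$ is the sum of a section $\mu_X$ of $Q$ and a part that commutes with $Q$. Up to a constant factor, which plays no role below, $\mu_X$ is the triplet of moment maps. The Killing identity $\nabla_v\nabla k=R(v,k)$ and \eqref{curv} give
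\begin{align}
\nabla_v\mu_X&=-\tfrac12\sum_n\omega_n(k_X,v)J_n\ ,\label{dmu}\\
\mu_{[X,X']}&=[\mu_X,\mu_{X'}]-\tfrac12\sum_n\omega_n(k_X,k_{X'})J_n\ .\label{equiv}
\end{align}

Our standing assumptions are that $G$ is connected and acts properly on $\cT$. Properness is automatic for compact $G$. As in \cite{LM}, a theory is specified by these classical bosonic data. We impose no quantization condition on $C$ and no global condition on the fermion bundles.

\section{Supersymmetric vacua and their R-symmetry}\label{sec:vacua}

For $h\in\cT_{VT}$ put $r=\pi h$. According to \cite{LM}, the point $(h,q)\in\cT$ is a vacuum if and only if
\begin{equation}\label{vac}
h^\flat=\lambda\circ\pi\ ,\qquad \mu_X(q)=\Lambda\,\lambda(X)\,J\quad\forall X\in\g\ ,\qquad k_r(q)=0\ ,\qquad r\cdot h=0\ ,
\end{equation}
for some $\lambda\in\g^*$, some $\Lambda>0$ and some complex structure $J\in Q_q$. The element $r$ generates the R-symmetry. Since $\lambda(r)=1$, we have $\mu_r(q)=\Lambda J$. We denote the set of vacua by $\cV$ and put $\cV_h=\{q:(h,q)\in\cV\}$.

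Let us first determine the stabilizer $Z\subset G$ of $h$ in a vacuum. Invariance of $C$ gives $C(X\cdot h,h,h)=0$ and $C(X\cdot w,h,h)=-2C(w,X\cdot h,h)$. Inserting this in \eqref{adef} we obtain
\begin{equation}\label{key}
a_h(X\cdot h,w)=\lambda([X,\pi w])\ ,\qquad
a_h(X\cdot h,X\cdot h)=\lambda([X,[X,r]])\ .
\end{equation}
Hence $X\cdot h=0$ if and only if $[X,r]=0$. So $\z$ is the centralizer of $r$, and $\lambda([\z,\g])=0$.

The group $Z$ is connected. Indeed, $\exp(tr)$ fixes the vacuum, so by properness it lies in a maximal compact subgroup $K_G$ of $G$. The group $G$ is diffeomorphic to the product of $K_G$ and a linear representation of $K_G$, equivariantly for conjugation by $K_G$ \cite[Theorem XV.3.1]{Hochschild}. Centralizers of tori in $K_G$ are connected, so the centralizer of $r$ in $G$ is connected. It contains $Z$ and has the same Lie algebra, so it equals $Z$.

Moreover, $Z$ preserves the positive form induced by $a_h$ on $\g=W/W_T$. It therefore has a bi-invariant metric, and $Z\cong K\times\bbR^d$ with $K$ compact and connected \cite[Lemma 7.5]{Milnor}.

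We now show that, up to gauge transformations, $h$ is locally constant on $\cV$. The argument applies the supergravity form of $a$-maximization \cite{Tachikawa} twice. Fix a vacuum $x_0=(h_0,q_0)$ with stabilizer algebra $\h_0$. By the slice theorem, a gauge transformation close to the identity brings any nearby vacuum to the form
\begin{equation}
x=(h,q)=\exp_{x_0}v\ ,\qquad v\perp\g\cdot x_0\ ,
\end{equation}
with $v$ small. The generators that fix such a point are the $X\in\h_0$ with $X\cdot v=0$. By \eqref{vac}, $r=\pi h$ is one of them. In particular $r$ fixes $h_0$, so it commutes with $r_0=\pi h_0$.

Thus $r$ and $r_0$ act on $T_{x_0}\cT$ as commuting antisymmetric operators. The operator $r$ preserves the image of $r_0$. It is invertible there because it is close to $r_0$. Hence $\ker r\subset\ker r_0$, and $r_0\cdot v=0$ as well.

Both $k_r$ and $k_{r_0}$ therefore vanish along the geodesic from $q_0$ to $q$. By \eqref{dmu}, $|\mu_r|$ and $|\mu_{r_0}|$ are constant along it. Evaluating them at the two ends with \eqref{vac} gives
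\begin{equation}\label{twice}
\Lambda=\Lambda_0\,C(h_0,h_0,h)\ ,\qquad \Lambda_0=\Lambda\,C(h,h,h_0)\ .
\end{equation}
Write $h=h_0+\delta$. The constraint $C(h,h,h)=1$ and \eqref{adef} imply that each of the two cubic expressions in \eqref{twice} equals $1+\frac12a_{h_0}(\delta,\delta)+O(\delta^3)$. By \eqref{twice} their product is $1$. For small $\delta$ this forces $\delta=0$.

To summarize, every vacuum near $(h_0,q_0)$ is gauge equivalent to one of the form $(h_0,q)$ with $q$ near $q_0$. Consequently each $\cV_h/Z$ embeds as an open subset of $\cV/G$. These subsets are equal or disjoint, so they are also closed. Every moduli space is thus a connected component of some $\cV_h/Z$.

\section{The moduli space as a K\"ahler quotient}\label{sec:moduli}

Fix a vacuum $(h,q_0)$. Let $N$ be the connected component through $q_0$ of the zero set of $k_r$. It is totally geodesic and $Z$-invariant. By \eqref{dmu}, $\mu_r=\Lambda J$ is parallel along $N$. We choose $J_3=J$ and let $L\subset Q|_N$ be the parallel subbundle spanned by $J_1,J_2$. It is a complex line bundle under left multiplication by $J$.

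At $q\in N$ the antisymmetric operator $A=\nabla k_r$ commutes with $J$ and obeys $[A,I]=2\Lambda JI$ for $I\in L$. This gives an orthogonal, $J$-invariant decomposition
\begin{equation}\label{weights}
T_q\cT_H=\bigoplus_{\rho\in\bbR}T_\rho\ ,\qquad T_\rho=\ker(A-\rho\Lambda J)\ ,\qquad J_{1,2}\,T_\rho=T_{2-\rho}\ ,
\end{equation}
with $T_0=T_qN$. So $N$ is K\"ahler with K\"ahler form $\omega=\omega_3|_N$, as found in \cite{Tachikawa}. The forms $\omega_1,\omega_2$ vanish on $N$. By \eqref{curv} the curvature of $L$ is $\omega J$, so $L$ is holomorphic.

Since $\mathrm{ad}_r$ is antisymmetric, we can likewise decompose $\g=\bigoplus_{\rho\ge0}\m_\rho$, where $\mathrm{ad}_r^2=-\rho^2\Lambda^2$ on $\m_\rho$ and $\m_0=\z$. We call $\rho$ the R-charge. On $N$ we have
\begin{equation}\label{onN}
k_{[r,X]}=Ak_X\ ,\qquad \mu_{[r,X]}=\Lambda[J,\mu_X]\ .
\end{equation}
The operator $[J,\cdot\,]$ annihilates $J$ and acts as $2J$ on $L$. The second relation therefore leaves three cases on $N$:
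\begin{itemize}
\item For $X\in\z$ we have $\mu_X=\frac12\Phi_XJ$ for a function $\Phi_X$. By \eqref{dmu}, $d\Phi_X=-\iota_{k_X}\omega$.
\item For $X\in\m_2$, $F_X:=\mu_X$ is a section of $L$.
\item For all other R-charges $\mu_X=0$.
\end{itemize}
Because $\lambda([r,\g])=0$, the form $\lambda$ vanishes on $\m_\rho$ for $\rho>0$. For $q\in N$ the conditions \eqref{vac} thus reduce exactly to
\begin{equation}\label{DF}
F(q)=0\ ,\qquad \Phi(q)=\sigma:=2\Lambda\,\lambda|_\z\ .
\end{equation}

Let us show that the first equation defines a complex submanifold near every vacuum. Give $\m_2$ the complex structure $\mathrm{ad}_r/2\Lambda$. By \eqref{onN}, $F$ is a section of $\mathrm{Hom}_\bbC(\m_2,L)$. By \eqref{dmu} it satisfies $\nabla_{Jv}F=J\nabla_vF$, so it is holomorphic.

Now let $q$ be a vacuum. Then \eqref{equiv} becomes
\begin{equation}\label{eqvac}
\omega_{1,2}(k_X,k_{X'})=0\ ,\qquad \omega_3(k_X,k_{X'})=-2\Lambda\,\lambda([X,X'])\ .
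\end{equation}
For $X\in\m_\rho$ with $\rho>0$, \eqref{onN} lets us write $k_X=u_X+w_X$ with $u_X\in T_\rho$ and $w_X\in T_{-\rho}$. Setting $X'=[r,X]$ in \eqref{eqvac} and using \eqref{key} we find
\begin{equation}\label{positive}
\rho\,\big(|u_X|^2-|w_X|^2\big)=2\,a_h(X\cdot h,X\cdot h)\ .
\end{equation}
The right-hand side is positive for $X\ne0$, so $u_X\neq0$.

For nonzero $X\in\m_2$ the vector $v=J_1u_X$ is tangent to $N$ by \eqref{weights}. The $J_1$-component of $\nabla_vF_X$ is $-\frac12|u_X|^2\neq0$. No nonzero $X$ is therefore annihilated by the image of $\nabla F$, which means that $\nabla F$ is surjective at $q$.

Let $Y\subset N$ be the connected component through $q_0$ of the set where $F=0$ and $\nabla F$ is surjective. It is a $Z$-invariant complex submanifold, hence a real-analytic K\"ahler manifold. Let $P$ be the unit circle bundle of $L|_Y$. Its connection $\theta$ satisfies $d\theta=\omega$. The lift of $k_X$ to $P$ has vertical part $[\mu_X,I]=\Phi_XJI$ at $I\in P$, so $\theta$ takes the value $\Phi_X$ on it.

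We have thus obtained quotient data. By \eqref{DF} and section~\ref{sec:vacua}, $\cM$ is a connected component of $Y\red_\sigma Z$. The metrics agree as well. The physical metric is obtained by projecting orthogonally to the $G$-orbit, and generators of nonzero R-charge move the vacuum orthogonally to the $r$-invariant space $T_qN$. Only the $Z$-orbit therefore matters. This proves the first half of (A).

To describe $\cM$ locally we use the following results of Heinzner and Stratmann \cite{HS}, valid for any proper Hamiltonian action on a K\"ahler manifold.
\begin{itemize}
\item The quotient is a normal complex space. Its holomorphic functions are induced by the invariant holomorphic functions defined near the orbits in the level set.
\item Near each such orbit there is an invariant K\"ahler potential whose associated moment map is $\Phi-\sigma$. These potentials descend to continuous strictly plurisubharmonic potentials for the K\"ahler structure of the quotient.
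\end{itemize}

Let $y\in\Phi^{-1}(\sigma)$ have stabilizer $H$. This is the unbroken gauge group, and it is compact. The orbit of $y$ is isotropic, so
\begin{equation}
T_yY=\z\cdot y\ \oplus\ J(\z\cdot y)\ \oplus\ E\ ,
\end{equation}
where $E$ is the orthogonal complement of the first two summands. Linearizing the action of $H$ gives an $H$-invariant complex submanifold $S\ni y$ that is tangent to $E$ and equivariantly biholomorphic to a ball in $E$.

We need the usual holomorphic slice argument \cite{Sjamaar} in the following form:
\begin{quote}
$(*)$ For a $Z$-equivariant holomorphic line bundle on $Y$, every $H$-invariant holomorphic section over $S$ extends uniquely, after shrinking $S$, to a $Z$-invariant holomorphic section near $Z\cdot y$.
\end{quote}
To see this, let $\mathfrak b$ be an $H$-invariant complement of $\h$ in $\z$. The complexified flows give a local biholomorphism $\mathfrak b^\bbC\times S\to Y$, $(\beta,s)\mapsto e^\beta s$. The given section is annihilated by $\h^\bbC$. Transporting it with $e^\beta$ therefore gives a holomorphic section near $y$ that is invariant under $H$ and $\z$, and it is the only such extension. The slice theorem for proper actions then extends it along the orbit.

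For the trivial bundle, $(*)$ identifies the local ring of $\cM$ at $[y]$ with the $H$-invariant convergent power series on $E$. Hence, as germs of complex spaces,
\begin{equation}\label{local}
(\cM,[y])\cong(E\red H^\bbC,0)\ .
\end{equation}
This is the formula of \cite{Kol,GKSTW}. The differential of the moment map of $H$ vanishes at $y$, so the conditions it imposes are invisible in a linearized analysis.

We finally bound $\dim E$. Let $n_0=\dim\z/\h$ and $n_*=\dim\g/\z$ be the numbers of broken generators with zero and nonzero R-charge, so that $n_G=n_0+n_*$. Put $u_X=k_X$ and $w_X=0$ for $X\in\z$, and let $\cB$ be the complex span of all $u_X$. Isotropy of $\z\cdot y$ and \eqref{positive} give $\dim_\bbC\cB\ge n_0+\frac12n_*$.

For $X\in\m_\rho$ and $X'\in\m_{\rho'}$, \eqref{weights} shows that $\omega_{1,2}(u_X,u_{X'})$ vanishes unless $\rho+\rho'=2$. In that case it equals $\omega_{1,2}(k_X,k_{X'})$, which vanishes by \eqref{eqvac}. So $\cB\perp J_1\cB$.

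The space $E\subset T_0$ is orthogonal to $\cB$ by definition. It is orthogonal to $J_1\cB$ because it lies in the kernel of $\nabla F$. Hence $\cB$, $J_1\cB$, $E$ and $J_1E$ are mutually orthogonal, and
\begin{equation}\label{bound}
\dim_\bbR\cM\le\dim_\bbR E\le 2n_H-2n_0-n_*\ .
\end{equation}

For $n_*=0$ this is the bound of \cite{LM}. For $n_*>0$ that bound can fail, as the following example shows. Let $\cT_H$ be real hyperbolic four-space and $n_T=0$. Take $G=U(1)\times SO_0(2,1)$, where $U(1)$ acts trivially and $SO_0(2,1)$ acts in the standard way. Use coordinates $(x^0,t,x^1,x^2)$ on $\g$, with $x^0$ along $U(1)$ and $t$ along the rotation, and set
\begin{equation}
C(x,x,x)=\tfrac12x^0\big(3t^2-3(x^1)^2-3(x^2)^2-(x^0)^2\big)\ .
\end{equation}
At $h=(1,1,0,0)$ one finds $h^\flat=dt$ and the positive form
\begin{equation}
a_h=(dx^0-dt)^2+dt^2+(dx^1)^2+(dx^2)^2\ .
\end{equation}
At the origin of $\cT_H$ the rotation has $k=0$ and $\mu\ne0$, while the two boosts have $k\neq0$ and $\nabla k=0$. So \eqref{vac} holds with $n_H=1$ and $n_G=n_*=2$. Here $2n_H-2n_G$ is negative, whereas \eqref{bound} is saturated by an isolated vacuum.

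\section{Supergravities with a prescribed moduli space}\label{sec:converse}

We now start from arbitrary quotient data and a positive integer $\ell$. We construct a theory with
\begin{equation}
G=U(1)\times Z\ ,\qquad n_T=0\ ,\qquad n_H=\dim_\bbC Y\ ,
\end{equation}
in which $Y\red_\sigma Z$, with its metric multiplied by $\ell$, is a union of moduli spaces. We assume $\dim Y>0$, since a point has just been realized.

Two known results enter. The first is the theorem of Feix and Kaledin \cite{Feix,Kaledin}. A neighborhood $U$ of the zero section in $T^*Y$ carries a real-analytic hyperk\"ahler structure $(\hat g,\hat J_n,\hat\omega_n)$ with the following properties. The structure $\hat J_1$ is the natural one, $\hat\omega_2+i\hat\omega_3$ is the canonical symplectic form, and $\hat g$ restricts to the given metric on $Y$. The fiber rotations are isometries.

The germ of this structure is canonical and hence $Z$-invariant. By analyticity and properness we may take $U$ to be an invariant disc bundle, possibly of varying radius. Let $\xi$ be twice the generator of the fiber rotations, so that $\cL_\xi\hat J_2=-2\hat J_3$. We write $\xi^\flat=\hat g(\xi,\cdot)$.

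The second result is \cite[Theorem 2]{ACDM}. Suppose that $df=-\iota_\xi\hat\omega_1$, and that $f$ and $f_1=f-\frac12\hat g(\xi,\xi)$ are negative. Let $\hat P\to U$ be a circle bundle with generator $\partial$ and connection $\eta$, where $d\eta=\hat\omega_1-\frac12d\xi^\flat$. Define
\begin{equation}
\vartheta_0=-\tfrac12df\ ,\quad \vartheta_1=\eta+\tfrac12\xi^\flat\ ,\quad \vartheta_2=\tfrac12\iota_\xi\hat\omega_3\ ,\quad \vartheta_3=-\tfrac12\iota_\xi\hat\omega_2\ .
\end{equation}
Then the tensor
\begin{equation}\label{gH}
g_H=\frac{2}{|f|}\Big(\hat g+\frac{2}{f_1}\eta^2+\frac{2}{|f|}\sum_{a=0}^3\vartheta_a^2\Big)
\end{equation}
is invariant under $\hat\xi=\xi^{\rm hor}+f_1\partial$, and its kernel is spanned by $\hat\xi$. On the orbit space it is quaternionic K\"ahler with the normalization of section~\ref{sec:sugra}.\footnote{Our $g_H$ is four times the metric $g'$ of \cite{ACDM}, whose reduced scalar curvature is $-4$.}

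In the proof of that theorem, $\hat P$ is realized as a nonzero level set of the moment map of $\partial$ in the Swann bundle \cite[section 1.2]{ACDM}. So the Killing vector induced by $\partial$ has a nowhere vanishing moment map. The $\vartheta_n/f$ are the connection forms of $Q$ in a frame whose first element points along this moment map.

Let us apply this to our data. Radial contraction of the fibers gives a one-form $\beta$ with $d\beta=\hat\omega_1-\omega$, where we suppress pullbacks. It is invariant under $Z$ and $\xi$, and it vanishes along the zero section. Let $\hat P=P\times_YU$ and put
\begin{equation}
c=\frac{2}{\ell}\ ,\qquad f=\beta(\xi)-c\ ,\qquad \eta=\theta+\beta-\tfrac12\xi^\flat\ .
\end{equation}
Then $df=-\iota_\xi\hat\omega_1$, and $d\eta$ has the required form. The gradient of $f$ is $-\hat J_1\xi$, which is twice the radial vector field. So $f$ increases strictly along each ray from its value $-c$ on $Y$. We restrict to the region $U_c=\{f<0\}$, on which $f_1\le f<0$.

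Let $\xi$ act on $\hat P$ through the factor $U$ alone. Then $\eta(\xi)=f_1+c$, and therefore
\begin{equation}
\hat\xi=\xi-c\,\partial\ .
\end{equation}
At time $t$ this flow rotates the cotangent fiber by $e^{2it}$ and the fiber of $P$ by $e^{-2it/\ell}$. It is a free circle action of period $\ell\pi$. Its orbit space $\cT_H$ is a smooth disc bundle over $Y$, and $f$ descends to it.

Since $\eta(\hat\xi)=f_1\ne0$, every tangent vector of $\cT_H$ has a representative in $\ker\eta$. There the only negative term in \eqref{gH} drops out, and we obtain
\begin{equation}\label{lower}
g_H\ \ge\ \frac{2}{|f|}\,\hat g+\frac{df^2}{f^2}\ .
\end{equation}
In particular $g_H$ is positive definite. On the zero section it equals $\ell$ times the metric of $Y$.

All the ingredients are invariant under $Z$ and $\partial$. So $G=U(1)\times Z$ acts isometrically on $\cT_H$, and properly because it acts properly on $Y$. Let $e$ be the generator of $U(1)$. On $\cT_H$ we have $\partial=\xi/c$, so $k_e$ vanishes exactly on $Y$. There $\mu_e=\Lambda J$ with a constant $\Lambda>0$.

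Over $Y$ we have $\vartheta_1/f=-\theta/c$ and $\vartheta_2=\vartheta_3=0$. By \eqref{curv}, the K\"ahler form of $J$ on $Y$ is thus a constant multiple of $d\theta=\omega$. Comparing metrics shows that it is $\pm\ell\omega$. We choose the sign of $e$ to make it $\ell\omega$.

The derivation of \eqref{onN} now applies with $r=e$ and $N=Y$. For $X\in\z$ it shows that $\mu_X=\frac12\Phi'_XJ$, where $\Phi'$ is an equivariant moment map for $\ell\omega$. Hence $\Phi'=\ell\Phi+\sigma_0$ for an invariant constant $\sigma_0\in\z^*$.

It remains to select the level $\sigma$, which we do through the Chern--Simons couplings. Define an invariant $\lambda\in\g^*$ by
\begin{equation}
\lambda(e)=1\ ,\qquad 2\Lambda\,\lambda|_\z=\ell\sigma+\sigma_0\ .
\end{equation}
Choose an invariant norm on $\z$, and let $x_\z$ be the $\z$-component of $x\in W=\g$. We set
\begin{equation}\label{cubic}
C(x,x,x)=\lambda(x)\,\Omega(x)\ ,\qquad \Omega(x)=\lambda(x)^2-\tfrac32|x_\z|^2\ .
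\end{equation}
Let $\cT_{VT}$ be the part of $C=1$ inside the cone $\lambda>0$, $\Omega>0$. On it
\begin{equation}
3a=-\mathrm{Hess}\log\lambda-\mathrm{Hess}\log\Omega\ \ge\ -\mathrm{Hess}\log\Omega\ .
\end{equation}
The last expression is the standard complete metric of a forward light cone, in which $\cT_{VT}$ is closed. So $a$ is positive and $\cT_{VT}$ is complete.

The point $h=e$ lies in $\cT_{VT}$, is fixed by $G$, and has $h^\flat=\lambda$. At this point \eqref{vac} says precisely that $q\in Y$ and $\Phi(q)=\sigma$. By section~\ref{sec:vacua}, $Y\red_\sigma Z$ is open and closed in $\cV/G$. Taking $\ell=1$ completes the proof of (A).

For example, let $Y$ be any unitary representation of $K$, and take the level that passes through the origin. This realizes the affine quotient $Y\red K^\bbC$. The group $U(1)$ acting on $\bbC^4$ with charges $(1,1,-1,-1)$ gives the conifold. So $\cM$ need not be a manifold.

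Suppose now that $Y$ is compact. We choose $U$ with compact closure inside the domain of $\hat g$. The function $\beta(\xi)$ does not depend on $\ell$, and it has a positive minimum on $\partial U$. Once $c=2/\ell$ is below this minimum, the set $\{f\le0\}$ is a compact subset of $U$. Then $f:\cT_H\to[-c,0)$ is proper.

By \eqref{lower}, $\log|f|$ is thus a proper function on $\cT_H$ whose gradient has norm at most one. Bounded subsets of $\cT_H$ are therefore relatively compact. We conclude that \emph{for compact $Y$ and all sufficiently large $\ell$, the field space $\cT$ is complete.}

\section{Compact moduli spaces}\label{sec:compact}

Let $\cM$ be a compact moduli space. We write it as $Y_0/Z$, where $Y_0$ is a component of $\Phi^{-1}(\sigma)$. The bundle $P$ need not descend to $\cM$, because $\sigma$ need not come from a character of $Z$. We therefore express $\sigma$ in terms of levels that do.

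Call an invariant element of $\z^*$ \emph{rational} if a positive integer multiple of it is the differential of a character of $Z$, and its components along $\bbR^d$ are rational. This defines a rational structure on the space of invariant elements.

For $y\in Y_0$ the compact stabilizer $H_y$ acts on the fiber $P_y$ by a character with differential $\sigma|_{\h_y}$. Hence the conditions
\begin{equation}
\sigma'|_{\h_y}=\sigma|_{\h_y}\qquad\text{for all } y\in Y_0
\end{equation}
are linear equations for the invariant element $\sigma'$ with rational coefficients. They have the real solution $\sigma$, so their solution space is affinely spanned by rational solutions. We can thus write
\begin{equation}\label{affine}
\sigma=\sum_i\gamma_i\sigma_i\ ,\qquad \sum_i\gamma_i=1\ ,\qquad \gamma_i\in\bbR\ ,
\end{equation}
with finitely many rational solutions $\sigma_i$.

Let $\cL$ be the equivariant Hermitian holomorphic line bundle associated with $P$ that has curvature form $\omega$. Choose an integer $m>0$ such that every $m\sigma_i$ comes from a character. Twisting the action on $\cL^m$ by these characters gives equivariant bundles $\cL_i$ with moment maps $m(\Phi-\sigma_i)$.

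The identity component of $H_y$ acts trivially on the fiber of $\cL_i$ at $y$. Since $\cM$ is compact, only finitely many conjugacy classes of stabilizers occur. After replacing $m$ by a multiple, all of $H_y$ acts trivially.

Averaging over $H_y$ and applying $(*)$ now gives nowhere vanishing invariant holomorphic sections $s_{i\alpha}$ of $\cL_i$. They are defined on finitely many invariant tubular neighborhoods $U_\alpha$ of orbits, which cover $Y_0$. The ratios $s_{i\alpha}/s_{i\beta}$ are invariant holomorphic functions. They are therefore the transition functions of holomorphic line bundles $\bar\cL_i$ on $\cM$.

The function $-\log|s_{i\alpha}|^2$ is an invariant potential for $m\omega$ with associated moment map $m(\Phi-\sigma_i)$. By \eqref{affine},
\begin{equation}\label{pot}
\cK_\alpha=-\frac1m\sum_i\gamma_i\log|s_{i\alpha}|^2
\end{equation}
is an invariant potential for $\omega$ with moment map $\Phi-\sigma$.

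Let $u$ be the difference between $\cK_\alpha$ and the potential of \cite{HS}. The form $d^cu$ is closed and vanishes on the generators of $Z$, so on a tubular neighborhood it has an invariant primitive. Thus $u$ is the real part of an invariant holomorphic function. It follows that the $\cK_\alpha$ descend to K\"ahler potentials on $\cM$. Their differences on overlaps show that
\begin{equation}\label{class}
[\omega_\cM]=\frac{2\pi}{m}\sum_i\gamma_i\,c_1(\bar\cL_i)\ .
\end{equation}

To deduce projectivity we use \cite[Theorem 1]{Varouchas}. It states that continuous strictly plurisubharmonic local potentials on a complex space, whose differences form a pluriharmonic cocycle, can be replaced by smooth ones with the same differences. Make this replacement, and choose smooth Hermitian metrics on the $\bar\cL_i$.

Adding small multiples of the local weights of these metrics to the potentials changes the $\gamma_i$ to nearby rational numbers. By compactness it preserves strict plurisubharmonicity. Some tensor product of powers of the $\bar\cL_i$ is therefore positive. A compact complex space with a positive line bundle is projective \cite{Grauert}, so $\cM$ is projective.

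If $\cM$ is regular, then near $y$ the set $Y_0$ is the $Z$-orbit of its intersection with the fixed locus of $H_y$. On that locus $\Phi$ is analytic and has constant rank near $y$. So $Y_0\to\cM$ is a real-analytic submersion, and $\omega_\cM$ is real-analytic. Together with \eqref{class}, this proves the necessity of the conditions in (B).

Conversely, let $(M,\omega_M)$ be compact and connected, with $\omega_M$ real-analytic and $[\omega_M]\in\NS(M)_\bbR$. Nearby rational classes in $\NS(M)_\bbR$ are K\"ahler, so $M$ is projective by Kodaira's theorem. Choose very ample bundles $L_1,\dots,L_b$ whose classes span $\NS(M)_\bbR$. Their Fubini--Study metrics have positive real-analytic curvature forms $\Theta_a$. We can find small numbers $s_a\in(0,1)$ such that
\begin{equation}
\omega_0=\omega_M-\sum_as_a\Theta_a
\end{equation}
is positive and $[\omega_0]/2\pi$ is rational.

Let $\bar Y$ be the fiber product over $M$ of the bundles $\mathbb P(\mathcal O\oplus L_a^{-1})$, with the fiberwise action of $Z=U(1)^b$. Let $t_a$ be the logarithm of the squared norm on $L_a^{-1}$, so that $i\partial\bar\partial t_a=\Theta_a$ away from the zero section. With $x_a=e^{t_a}/(1+e^{t_a})$, the form
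\begin{equation}
\begin{aligned}
\omega&=\omega_0+\sum_ai\partial\bar\partial\log(1+e^{t_a})\\
&=\omega_0+\sum_a\big(x_a\Theta_a+x_a(1-x_a)\,i\partial t_a\wedge\bar\partial t_a\big)
\end{aligned}
\end{equation}
extends to a real-analytic K\"ahler form on $\bar Y$. Up to sign and additive constants, the $x_a$ are the components of its moment map. The torus acts freely on the level set $x_a=s_a$, and there $\omega$ restricts to the pullback of $\omega_M$. The K\"ahler quotient is therefore $(M,\omega_M)$.

By the $\partial\bar\partial$-lemma, $\omega_0=\sum_ac_a\Theta_a+i\partial\bar\partial\varphi$ for real constants $c_a$ and a function $\varphi$ on $M$. On the open subset $Y\subset\bar Y$ where all $0<x_a<1$, the form $\omega$ thus has a global invariant potential. The trivial circle bundle then completes $(Y,\omega,Z)$ to quotient data. Section~\ref{sec:converse} with $\ell=1$ realizes $(M,\omega_M)$ with unbroken gauge group $U(1)$ everywhere. This finishes the proof of (B).

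On the compact manifold $\bar Y$, some integer multiple of $\omega$ is the curvature of an equivariant Hermitian line bundle. The last result of section~\ref{sec:converse} therefore realizes $M$, with a rescaled metric, in a theory with complete field space.

The same result applies to any projective manifold $Y$ with an action of a connected reductive group $K^\bbC$ and a linearized very ample bundle. We use a $K$-invariant Fubini--Study metric, for which the K\"ahler quotient at level zero is the GIT quotient \cite{Kirwan}. This proves (C).

The simplest case arises when $[\omega_M]/2\pi$ is integral. We can then take $Y=M$ and $Z$ trivial. For every sufficiently large $\ell$ we obtain a $U(1)$-gauged supergravity with no vector or tensor multiplets, $n_H=\dim_\bbC M$ and a complete field space. Its entire set of vacua is $(M,\ell\omega_M)$. In contrast, by (B) no gauging has a non-algebraic complex torus or K3 surface as a moduli space.

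If $\sigma$ is rational, a single term suffices in \eqref{affine}, and $[\omega_\cM]/2\pi$ is rational. This is in line with the Hodge property discussed for SCFTs in \cite{NP}. The remaining classes in $\NS(M)_\bbR$ arise from irrational levels, which the real couplings \eqref{cubic} allow. We have not determined the smallest scale compatible with completeness, nor which of these theories embed in string theory.

\end{document}
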